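\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}

\newcommand{\hd}{\dim_\textup{H}}
\newcommand{\dd}{\dim_\textup{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GG}{\mathbf{\Gamma}}

\title{The maximal dimension gap for \\ self-affine sponges in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Das and Simmons showed that the Hausdorff dimension of a self-affine sponge can exceed its dynamical dimension, which is the supremum of the dimensions of its invariant measures. They asked how large the discrepancy can be in $\R^d$, and in particular whether the ratio of the two dimensions stays bounded as $d\to\infty$. We show that the supremum of the ratio lies between $(d-1)/2$ and $d/2$, and that the supremum of the difference is $d-\Theta(\sqrt d)$. We also answer their question on the coordinate ordering condition: imposing it changes neither supremum. The results extend to sponges whose defining maps permute the axes, and we obtain irreducible self-affine sets with almost maximal gap.
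\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 28A80, 37C45, secondary: 37D35.
\\ \\
\emph{Key words and phrases}: self-affine sponge, Hausdorff dimension, dynamical dimension, dimension gap.
\end{abstract}

\section{Introduction} \label{intro}

The usual way to bound the Hausdorff dimension of a self-affine set from below is to place an invariant measure on it. Two lines of work lead one to ask how much of the dimension this method can miss:

\begin{enumerate}
\item Very often it misses nothing. This is so for typical translations \cite{kaenmaki}, for separated and strongly irreducible planar systems \cite{bhr}, and for the classical families of planar carpets \cite{bedford, mcmullen, gl, baranski}.
\item Das and Simmons \cite{das} found a sponge in $\R^3$ whose Hausdorff dimension is strictly larger than its \emph{dynamical dimension}, the supremum of the dimensions of its invariant measures. Their gap is small. Among the open questions closing their paper, they ask for the maximal difference and the maximal relative difference of the two dimensions in $\R^d$, whether the coordinate ordering condition affects the answer, and whether the relative difference is bounded as $d\to\infty$.
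\end{enumerate}

Our aim is to answer these questions. Write $R(d)$ and $G(d)$ for the suprema of the ratio and the difference of the two dimensions over Bara\'nski sponges in $\R^d$. It is shown in \cite{das} that $1<R(d)\leq d-1$ for $d\geq3$, and we know of no later improvement. There are two difficulties in going further:

\begin{enumerate}
\item The Hausdorff dimension is carried by constructions which use different maps at different depths. The ordering of the sides of a cylinder changes with the depth, and if the maps permute the axes then so do the roles of the coordinates. An upper bound for the gap requires us to build a single invariant measure out of such a construction.
\item The example in \cite{das} comes from a perturbation argument. Taking products of it enlarges the difference but does not help with the ratio.
\end{enumerate}

We deal with them as follows:

\begin{enumerate}
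\item We use the subsystem technique of Fraser and Jurga \cite[Lemma 4.1]{fj}, who attribute the suggestion to Morris. They sort long words by permutation and ordering, and append a word of bounded length to reach a diagonal subsystem on which their singular value function is multiplicative and which carries the pressure. We sort words in the same way, and also by branching numbers, and we keep \emph{all} of the resulting subsystems. Together they carry the Hausdorff dimension, and any concatenation of them yields an invariant measure, see Lemma \ref{subsystem}. This reduces the problem to one about finite sets of vectors.
\item The dimension drop in \cite[Section 9]{fj} is caused by two families of maps that favour incompatible directions. We arrange such an incompatibility cyclically among all $d$ axes. An invariant measure can then profit from only a few axes, whereas a non-stationary measure can profit from the axes in turn.
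\end{enumerate}

The outcome is that for all $d\geq2$
\[
\frac{d-1}{2}\leq R(d)\leq \frac d2 \qquad\text{and}\qquad d-\sqrt{2d}-1\leq G(d)\leq d-\sqrt d+1 ,
\]
and that both suprema are unchanged by imposing the coordinate ordering condition. For instance, there are sponges in $\R^{100}$ of Hausdorff dimension greater than $50.4$ on which every invariant measure has dimension less than $1.03$.

Sections \ref{prel} and \ref{sponges} contain background and the classes of sponges we consider. In Section \ref{models} we introduce models and construct the subsystems. The main results are stated in Section \ref{results} and proved in Sections \ref{notation} to \ref{example}.

\section{Preliminaries} \label{prel}

Let $\{S_i\}_{i\in\I}$ be an iterated function system (IFS), that is, a finite family of affine contractions mapping $[0,1]^d$ into itself, and let $F$ be its attractor. For a word $\ii=i_1\cdots i_n$ put $S_\ii=S_{i_1}\circ\cdots\circ S_{i_n}$. Let $T$ be the shift on $\I^\N$ and let $\Pi:\I^\N\to F$ be the coding map $\Pi(\omega)=\lim_n S_{\omega_1\cdots\omega_n}(0)$. For a Borel probability measure $\nu$ put $\hd\nu=\inf\{\hd A:\nu(A)=1\}$. The dynamical dimension is
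\[
\dd F=\sup\{\hd \Pi_*\mu \ :\ \mu \text{ is a $T$-invariant probability measure}\}.
\]
It depends on the IFS, which is always understood. The measures we construct are ergodic, so our results also hold if the supremum is restricted to ergodic measures. We call the IFS \emph{strongly separated} if the sets $S_i([0,1]^d)$ are pairwise disjoint. In that case $F$ is the repeller of a piecewise affine expanding map, and the measures $\Pi_*\mu$ are its invariant measures.

Whether a repeller must carry invariant measures of full dimension was a long-standing question, see \cite{gp}. It was answered positively for the carpets of Bedford and McMullen \cite{bedford, mcmullen}, of Gatzouras and Lalley \cite{gl} and of Bara\'nski \cite{baranski}, and for the sponges of Kenyon and Peres \cite{kp}, in which all maps have the same linear part. Das and Simmons \cite{das} expressed the Hausdorff dimension of a Bara\'nski sponge as a supremum over non-stationary product measures, and their counterexample is based on this formula. In all of these families, many maps coincide after projection to a coordinate axis. For diagonal systems without such coincidences, see the recent work of Rapaport \cite{rapaport}.

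Our proofs are self-contained, but they owe several ideas to \cite{das}. The quantity $\delta$ of Section \ref{models} is a version of their dimension formula. The use of averages over scales and of exponentially periodic constructions, and the realisation of numerical data by sponges made of product blocks, also come from that paper.

\section{Self-affine sponges} \label{sponges}

Fix $d\geq2$ and write $[d]=\{1,\dots,d\}$. A \emph{base system} is a finite set of contracting similarities of $[0,1]$ into itself whose images have disjoint interiors.

\begin{defn}[Grid sponges]
Let $\Phi_1,\dots,\Phi_d$ be base systems. Suppose that each map in the IFS has the form
\[
S_i(x)=\big(\phi_{i,1}(x_{\sigma_i(1)}),\dots,\phi_{i,d}(x_{\sigma_i(d)})\big),
\]
where $\phi_{i,l}\in\Phi_l$ and $\sigma_i$ is a permutation of $[d]$ with $\Phi_{\sigma_i(l)}=\Phi_l$ for all $l$. We then call $F$ a grid sponge.
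\end{defn}

The linear parts are thus generalised permutation matrices, as in \cite{fj}. Three subclasses will be of interest.

\begin{eg}[Bara\'nski sponges]
Every $\sigma_i$ is the identity. This is the class for which the questions in \cite{das} are posed.
\end{eg}

\begin{eg}[Ordered sponges]
These are the Bara\'nski sponges satisfying the coordinate ordering condition: for every $i$, the contraction ratio of $\phi_{i,l}$ is strictly decreasing in $l$.
\end{eg}

\begin{eg}[Irreducible sponges]
No subspace other than $\{0\}$ and $\R^d$ is preserved by all of the linear parts.
\end{eg}

Every word $\ii$ has a permutation $\sigma_\ii$ and an \emph{address} $(\ii^1,\dots,\ii^d)$, where $\ii^l$ is a word over $\Phi_l$ of the same length as $\ii$. They are defined by $i^l=\phi_{i,l}$ for single letters and by
\begin{equation}\label{address}
\sigma_{\ii\jj}=\sigma_\jj\circ\sigma_\ii,\qquad (\ii\jj)^l=\ii^l\,\jj^{\sigma_\ii(l)} .
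\end{equation}
The $l$th coordinate of $S_\ii(x)$ is the composition of the maps in $\ii^l$, applied to $x_{\sigma_\ii(l)}$. Likewise, the $l$th coordinate of $\Pi(\omega)$ is the point coded by the infinite word $\omega^l$. Let $\mathcal{G}$ be the group generated by the $\sigma_i$. Since $\mathcal G$ is finite, each of its elements equals $\sigma_\jj$ for some, possibly empty, word $\jj$ of length less than $d!$.

\section{Models and subsystems} \label{models}

We begin with the numerical object to which everything will be reduced.

\begin{defn}[Models]
A model is a non-empty finite set $\V$ of pairs $(\chi,y)\in(0,\infty)^d\times[0,\infty)^d$ with $y_l\leq\chi_l$ for all $l$. Put
\[
\Delta(\chi,y)=\sum_{l=1}^d\frac{y_l}{\chi_l},
\]
and let $D(\V)$ be the maximum of $\Delta$ on the convex hull of $\V$.

Given a sequence $(\chi_b,y_b)_{b\geq1}$ in $\V$, its \emph{path} is the continuous function $(X,Z):[0,\infty)\to\R^d\times\R^d$ which vanishes at $0$ and has derivative $(\chi_b,y_b)$ on $(b-1,b)$. Put
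\[
Y(t)=\sum_{l=1}^d Z_l\big(X_l^{-1}(t)\big),\qquad \delta=\liminf_{t\to\infty}\frac{Y(t)}{t},
\]
and let $H(\V)$ be the supremum of $\delta$ over all sequences in $\V$.
\end{defn}

One should think of $D(\V)$ as a dynamical dimension and of $H(\V)$ as a Hausdorff dimension. Since $\Delta$ is invariant under scaling, $\Delta\leq D(\V)$ on every non-zero non-negative combination of elements of $\V$. Also,
\begin{equation}\label{stationary}
\text{if } (X(s),Z(s))/s\to(\chi,y) \text{ as } s \to \infty, \text{ then } \delta=\Delta(\chi,y).
\end{equation}

\begin{defn}[Blocks]
A block is a non-empty set $\Gamma\subset\Phi_1^N\times\cdots\times\Phi_d^N$, for some $N \geq 1$, together with a pair $(\chi,y)\in(0,\infty)^d\times[0,\infty)^d$ and a probability measure $p$ on $\Gamma$, such that:
\begin{enumerate}[(a)]
\item for every $u\in\Gamma$, the $l$th entry $u^l$ composes to a similarity of ratio $e^{-\chi_l}$;
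\item for every $I\subset[d]$ and $v\in\Gamma$,
\[
p\{u: u^l=v^l\text{ for all }l\in I\}\leq\exp\Big(-\sum_{l\in I}y_l\Big).
\]
\end{enumerate}
\end{defn}

Write $\Gamma|_I=\{(u^l)_{l\in I}:u\in\Gamma\}$. Distinct words of the same length over a base system give intervals with disjoint interiors, so $e^{y_l}\leq\#\Gamma|_{\{l\}}\leq e^{\chi_l}$. Hence the pairs of a finite collection of blocks form a model. If two blocks are concatenated entry by entry and given the product measure, the result is a block whose pair is the sum of the two pairs.

Let $\GG=(\Gamma_b)_{b\geq1}$ be a sequence drawn from a finite collection of blocks, and define $X,Y,\delta$ from the corresponding sequence of pairs. Let $E(\GG)$ be the set of points whose $l$th coordinate is coded by $u_1^lu_2^l\cdots$ for every $l$, for some choice of $u_b\in\Gamma_b$. Choosing the $u_b$ independently gives a measure $\nu$ on $E(\GG)$. With $I_b(t)=\{l:X_l(b)\leq t\}$ we have
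\begin{equation}\label{discrete}
Y(t)-O(1)\leq\sum_{b\geq1}\sum_{l\in I_b(t)}y_{b,l}\leq Y(t).
\end{equation}
We call $\GG$ \emph{$K$-tight} if
\[
\#\Gamma_b|_{I_b(t)}\leq K\exp\Big(\sum_{l\in I_b(t)}y_{b,l}\Big)\qquad\text{for all } b \text{ and } t.
\]

\begin{lma}\label{mass}
Every Borel set of positive $\nu$-measure has Hausdorff dimension at least $\delta$.
\end{lma}

\begin{proof}
Let $Q$ be a cube of side $e^{-t}$, and let $n_l$ be the largest integer with $X_l(n_l)\leq t$. The intervals given by the words $u_1^l\cdots u_{n_l}^l$ have disjoint interiors and length at least $e^{-t}$, so at most three of them meet the $l$th side of $Q$. Prescribing these $d$ words means prescribing $u_b^l$ for all $b$ and all $l\in I_b(t)$. By property (b) of a block and \eqref{discrete}, $\nu(Q)\leq 3^de^{-Y(t)+O(1)}$. The mass distribution principle completes the proof.
\end{proof}

The next lemma is our counterpart of \cite[Lemma 4.1]{fj}.

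\begin{lma}\label{subsystem}
Let $F$ be a grid sponge. There is a constant $C$ such that for each $N\in\N$ there is a collection of blocks $\C_N$, with model $\V_N$, satisfying:
\begin{enumerate}[(a)]
\item $\#\C_N\leq CN^C$, and $\chi_l\geq N/C$ for all $(\chi,y)\in\V_N$ and all $l$;
\item every point of $F$ lies in $E(\GG)$ for some $2^d$-tight sequence $\GG$ in $\C_N$;
\item $D(\V_N)\leq(1+C/N)\dd F$.
\end{enumerate}
\end{lma}

\begin{proof}
For $\sigma,\tau\in\mathcal G$ and $\chi\in(0,\infty)^d$, let $A(\sigma,\tau,\chi)$ be the set of tuples $(\ii^{\sigma(l)})_{l\in[d]}$, where $\ii\in\I^N$, $\sigma_\ii=\tau$, and $\ii^{\sigma(l)}$ has ratio $e^{-\chi_l}$ for each $l$. The ratio of a word depends only on how often each letter occurs. So only polynomially many of these sets are non-empty, and for these each $\chi_l$ is at least a constant times $N$.

Fix a non-empty set $A$ of this form and an ordering $l_1,\dots,l_d$ of the axes. We apply a standard uniformisation. Regard $A$ as the set of leaves of a tree whose vertices at level $r$ are the elements of $A|_{\{l_1,\dots,l_r\}}$. Split $A$ according to the value of $\lfloor\log_2 n\rfloor$, where $n$ is the number of children of the ancestor at level $d-1$. Split each piece in the same way at level $d-2$, counting children within that piece, and continue up to the root. Each step moves whole subtrees, so it preserves what the earlier steps achieved. This partitions $A$ into at most $(1+\log_2\#A)^d=O(N^d)$ pieces $\Gamma$. Each piece has a vector $y\geq0$ such that all of its vertices at level $r-1$ have between $e^{y_{l_r}}$ and $2e^{y_{l_r}}$ children.

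Let $p$ be the measure obtained by descending from the root of $\Gamma$, choosing a child uniformly at each step. Given the earlier entries, each value of the entry $l_r$ has probability at most $e^{-y_{l_r}}$. Hence $\Gamma$ is a block with pair $(\chi,y)$. Moreover,
\begin{equation}\label{initial}
\#\Gamma|_I\leq2^d\exp\Big(\sum_{l\in I}y_l\Big)\qquad\text{whenever } I=\{l_1,\dots,l_r\}.
\end{equation}
Let $\C_N$ consist of these blocks, for all $A$ and all orderings. Then (a) holds.

To prove (b), cut $\omega\in\I^\N$ into words $\ii_1,\ii_2,\dots$ of length $N$. For each $b$ let $\sigma$ be the permutation of $\ii_1\cdots\ii_{b-1}$ and put $u_b=(\ii_b^{\sigma(l)})_l$. By \eqref{address}, $\omega^l=u_1^lu_2^l\cdots$. The tuple $u_b$ lies in $A(\sigma,\sigma_{\ii_b},\chi_b)$ for a unique $\chi_b$, so $X(b)=\chi_1+\cdots+\chi_b$ is determined by $\omega$. Order the axes so that $X_l(b)$ is non-decreasing, and let $\Gamma_b$ be the piece for this ordering which contains $u_b$. Every $I_b(t)$ is an initial segment of the ordering, so \eqref{initial} gives (b).

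To prove (c), take $\Gamma\in\C_N$ arising from $A(\sigma,\tau,\chi)$. Choose words $\jj,\kk$ of length less than $d!$ with $\sigma_\jj=\sigma$ and $\sigma_\kk=(\tau\sigma)^{-1}$. If $\ii$ is a word giving rise to $u\in\Gamma$, then by \eqref{address} the linear part of $S_{\jj\ii\kk}$ is diagonal and
\[
(\jj\ii\kk)^l=\jj^l\,u^l\,\kk^{\tau\sigma(l)}.
\]
These addresses form a block with pair $(\chi',y)$, where $\chi'_l\leq\chi_l+O(1)\leq(1+C/N)\chi_l$ after enlarging $C$.

Now let $(\chi,y)$ be a non-zero combination of elements of $\V_N$ with non-negative integer coefficients. Concatenate the padded blocks with these multiplicities. Addresses of diagonal words concatenate entry by entry. We therefore obtain a block consisting of addresses of diagonal words, of a common length $n$, whose pair $(\tilde\chi,y)$ satisfies $\tilde\chi_l\leq(1+C/N)\chi_l$. Choose one such word for each address, and let $\mu$ be the resulting Bernoulli measure for $T^n$. Then $\Pi_*\mu$ is the measure $\nu$ of the constant sequence of this block. The measure $\bar\mu=\frac1n\sum_{c<n}T^c_*\mu$ is $T$-invariant and ergodic, and $\bar\mu\geq\mu/n$. By Lemma \ref{mass} and \eqref{stationary},
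\[
\dd F\geq\hd\Pi_*\bar\mu\geq\Delta(\tilde\chi,y)\geq\frac{\Delta(\chi,y)}{1+C/N}.
\]
Since $\Delta$ is continuous and scale invariant, (c) follows.
\end{proof}

\section{Main results} \label{results}

Our first result limits the size of the gap.

\begin{thm}\label{upper}
If $F\subset\R^d$ is a grid sponge, then
\[
\hd F\leq\frac d2\,\dd F .
\]
Moreover, for every integer $1\leq k\leq d$,
\[
\hd F\leq d-\frac{d\,(k-\dd F)}{k^2}.
\]
\end{thm}

For $d=2$ the first inequality recovers the absence of a gap for Bara\'nski carpets. For $d\geq3$ it improves the factor $d-1$ obtained in \cite{das}. The next theorem shows that very little further improvement is possible.

\begin{thm}\label{lower}
Let $1\leq m\leq d$ be an integer and let $\eps>0$. There is a strongly separated irreducible grid sponge $F\subset\R^d$ with
\[
\hd F\geq d-\frac{m+1}{2}-\eps\qquad\text{and}\qquad\dd F\leq\frac dm+\eps .
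\]
\end{thm}

The example mentioned in the introduction is the case $d=100$, $m=98$. Irreducibility plays no part in producing the gap, and in fact every gap can be reproduced by an ordered sponge.

\begin{thm}\label{ordered}
Let $F\subset\R^d$ be a grid sponge and let $\eps>0$. There is a strongly separated ordered sponge $F'\subset\R^d$ with
\[
\hd F'\geq\hd F-\eps\qquad\text{and}\qquad\dd F'\leq\dd F+\eps .
\]
\end{thm}

Define $G(d)=\sup(\hd F-\dd F)$ and $R(d)=\sup\hd F/\dd F$, where $F$ ranges over Bara\'nski sponges in $\R^d$, with $\dd F>0$ in the second case. The maximal relative difference of the two dimensions is $R(d)-1$.

\begin{cor}\label{gap}
For all $d\geq2$,
\[
\frac{d-1}{2}\leq R(d)\leq \frac d2 \qquad\text{and}\qquad d-\sqrt{2d}-1\leq G(d)\leq d-\sqrt d+1 .
\]
Neither supremum changes if it is restricted to ordered sponges or extended to all grid sponges.
\end{cor}

\begin{proof}
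The last sentence follows from Theorem \ref{ordered}. The bounds on $R(d)$ follow from Theorem \ref{upper} and from Theorem \ref{lower} with $m=d$. Taking $k=\lceil\sqrt d\,\rceil$ gives $G(d)\leq d-d/k\leq d-\sqrt d+1$. Taking $m=\lceil\sqrt{2d}\,\rceil$ gives $G(d)\geq d-(m+1)/2-d/m\geq d-\sqrt{2d}-1$.
\end{proof}

We do not determine $R(d)$ or $G(d)$ exactly for any fixed $d\geq3$, and we leave open the coefficient of $\sqrt d$ in $G(d)$. Our lower bounds exhibit a gap only when $d\geq4$, so they do not supersede the example of \cite{das} in $\R^3$.

\section{Some notation} \label{notation}

Given a model, $\chi_-$ and $\chi_+$ denote the least and greatest entries of its vectors $\chi$. Every path then satisfies $\chi_-s\leq X_l(s)\leq\chi_+s$. Constants implicit in $O(\cdot)$ may depend on $d$ and on the model, and any further dependence is shown by a subscript. Derivatives of paths are understood to be taken away from their break points.

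\section{Proof of Theorem \ref{upper}} \label{ub}

\subsection{Covering lemma}

\begin{lma}\label{cover}
Let $\C$ be a finite collection of blocks, and let $K\geq1$ and $h\geq0$. The union of the sets $E(\GG)$, over all $K$-tight sequences $\GG$ in $\C$ with $\delta\leq h$, has Hausdorff dimension at most
\[
h+\frac{\log(K\#\C)}{\chi_-}.
\]
\end{lma}

\begin{proof}
Fix $\eps>0$. For $t\in\N$, let $E_t$ be the union of the sets $E(\GG)$ over the $K$-tight sequences with $Y(t)\leq(h+\eps)t$. Since $Y$ is non-decreasing, each point of the set in the statement lies in infinitely many of the $E_t$.

The set $I_b(t)$ is empty for $b>t/\chi_-$, and there are at most $(\#\C)^{t/\chi_-}$ choices for the blocks with $b \leq t/\chi_-$. Given these blocks, tightness and \eqref{discrete} show that the entries $u_b^l$ with $l\in I_b(t)$ can be chosen in at most $K^{t/\chi_-}e^{(h+\eps)t}$ ways. Each choice confines the point to a cuboid with sides at most $e^{\chi_+-t}$. Thus $E_t$ is covered by $(K\#\C)^{t/\chi_-}e^{(h+\eps)t}$ sets of diameter $O(e^{-t})$. Summing over large $t$ and letting $\eps\to0$ proves the lemma.
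\end{proof}

\begin{prop}\label{reduce}
For every grid sponge $F$ and $\eps>0$ there is a model $\V$ with $H(\V)\geq\hd F-\eps$ and $D(\V)\leq\dd F+\eps$.
\end{prop}

\begin{proof}
Lemma \ref{subsystem}(a),(b) and Lemma \ref{cover} give
\[
\hd F\leq H(\V_N)+\frac CN\log(2^dCN^C).
\]
In view of Lemma \ref{subsystem}(c), we may take $\V=\V_N$ with $N$ large.
\end{proof}

\subsection{Proof of upper bounds}

By Proposition \ref{reduce}, Theorem \ref{upper} is a consequence of the following.

\begin{prop}\label{ineq}
Let $\V$ be a model and put $D=D(\V)$. Then $H(\V)\leq dD/2$, and $H(\V)\leq d-d(k-D)/k^2$ for $1\leq k\leq d$.
\end{prop}

\begin{proof}
Fix a sequence in $\V$ with path $(X,Z)$. For $L>1$ put
\[
f_l(L)=\int_1^L\frac{Z_l'(s)}{X_l(s)}\,ds .
\]
Integrate by parts and substitute $t=X_l(s)$. Since $X_l(s)$ is comparable to $s$, this gives
\[
\int_1^LZ_l\big(X_l^{-1}(t)\big)\frac{dt}{t^2}=\int_{X_l^{-1}(1)}^{X_l^{-1}(L)}\frac{Z_l'(s)}{X_l(s)}\,ds+O(1)=f_l(L)+O(1).
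\]
Consequently
\begin{equation}\label{logavg}
\delta\leq\liminf_{L\to\infty}\frac{1}{\log L}\sum_{l=1}^df_l(L).
\end{equation}
We shall also use the fact that
\begin{equation}\label{full}
f_l(L)\leq\int_1^L\frac{X_l'}{X_l}\,ds=\log L+O(1).
\end{equation}

\emph{The first inequality.} Fix $\eps \in (0,1)$ and two axes $i\neq j$. The function $g=\log(X_i/X_j)$ is bounded on $[1,\infty)$, so its range is covered by $O_\eps(1)$ disjoint intervals of length $\eps$. Let $U$ be one of them and let $A=\{s\in[1,L]:g(s)\in U\}$, which we may assume has positive measure. For $l \in \{i,j\}$ put
\[
P_l=\int_A\frac{X_l'}{X_l}\,ds,\qquad Q_l=\int_A\frac{Z_l'}{X_l}\,ds .
\]
Then $P_i-P_j=\int_Ag'\,ds=\int_{g(1)}^{g(L)}\mathbf 1_U$, so $|P_i-P_j|\leq1$.

The pair $\int_A(X',Z')X_i^{-1}\,ds$, in which $X_i^{-1}$ now means $1/X_i$, is a non-negative combination of elements of $\V$. The $i$th term of its value of $\Delta$ is $Q_i/P_i$. On $A$ the ratio $X_i/X_j$ varies by a factor of at most $e^\eps$, so the $j$th term is at least $e^{-\eps}Q_j/P_j$. Hence $Q_i/P_i+Q_j/P_j\leq e^\eps D$, and
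\[
Q_i+Q_j\leq e^\eps D\max\{P_i,P_j\}\leq e^\eps D(P_i+1).
\]
Summing over $U$ and using \eqref{full},
\[
f_i(L)+f_j(L)\leq e^\eps D\log L+O_\eps(1).
\]
Average over all pairs $\{i,j\}$, apply \eqref{logavg} and let $\eps\to0$ to obtain $\delta\leq dD/2$.

\emph{The second inequality.} We have $\delta\leq d$ by \eqref{logavg} and \eqref{full}, so we may assume that $k>D$. Put $\beta=1-D/k$ and fix $J\subset[d]$ with $\#J=k$. Consider the convex cone in $\R^J$ generated by the vectors
\[
(\chi_l-y_l-\beta\chi_l)_{l\in J},\qquad(\chi,y)\in\V .
\]
It contains no vector with all entries negative. Indeed, such a vector would come from a combination with $y_l/\chi_l>D/k$ for every $l\in J$, and hence with $\Delta>D$. Separating the cone from the open negative orthant, we find numbers $c_l\geq0$, not all zero, with
\[
\sum_{l\in J}c_l(\chi_l-y_l)\geq\beta\sum_{l\in J}c_l\chi_l\qquad\text{for all }(\chi,y)\in\V .
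\]
Let $W=\sum_{l\in J}c_lX_l$. Since $1/X_l\geq c_l/W$ and $X_l'\geq Z_l'$,
\[
\sum_{l\in J}\frac{X_l'-Z_l'}{X_l}\geq\frac1W\sum_{l\in J}c_l(X_l'-Z_l')\geq\beta\,\frac{W'}{W}.
\]
Integrating over $[1,L]$ gives
\[
\sum_{l\in J}f_l(L)\leq(k-\beta)\log L+O(1).
\]
Average over $J$ and apply \eqref{logavg} to obtain $\delta\leq d-d\beta/k$, as required.
\end{proof}

\section{Proof of Theorem \ref{ordered}} \label{ord}

\subsection{Realising a model}

We now reverse Proposition \ref{reduce}. For diagonal maps this is essentially the construction used in \cite{das}. Let $\theta$ be the cyclic shift of entries, acting on pairs by $(\theta\chi)_l=\chi_{l+1}$ and $(\theta y)_l=y_{l+1}$, with indices taken modulo $d$.

\begin{prop}\label{realise}
For every model $\V$ and $\eps>0$ there is a strongly separated grid sponge $F$ with $\hd F\geq H(\V)-\eps$ and $\dd F\leq D(\V)+\eps$. Moreover:
\begin{enumerate}[(a)]
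\item if $\chi_1<\cdots<\chi_d$ for all $(\chi,y)\in\V$, then $F$ can be taken to be ordered;
\item if $\theta\V=\V$ and some $(\chi,y)\in\V$ has $\chi_1,\dots,\chi_d$ distinct, then $F$ can be taken to be irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K=3\#\V$ and let $M$ be large. For each $v=(\chi,y)\in\V$ and each axis $l$, take a family $\F_{v,l}$ of $\lceil e^{My_l}/K\rceil$ increasing similarities of ratio $e^{-M\chi_l}$. For fixed $l$, the ratios of all these maps sum to at most $1/3+\#\V e^{-M\chi_-}<1/2$. We can therefore choose the maps so that their images are pairwise disjoint subintervals of $[0,1/2]$. They form the base system $\Phi_l$.

The IFS consists of the diagonal maps given by the tuples in the sets
\[
\Gamma_v=\F_{v,1}\times\cdots\times\F_{v,d},\qquad v\in\V .
\]
It is strongly separated, and it is ordered in case (a). With the uniform measure, $\Gamma_v$ is a block with pair $(M\chi,y')$, where $y_l'=\log\#\F_{v,l}$ satisfies
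\begin{equation}\label{round}
My_l-\log K\leq y'_l\leq My_l .
\end{equation}

In case (b) we make two changes. First, we choose the families for $l=1$ and set $\F_{v,l}=\F_{\theta^{l-1}v,1}$, so that all of the base systems coincide. Second, we add to this base system a map $\psi$ of ratio $e^{-M}$ with image in $(1/2,1]$, and we add to the IFS the map
\[
x\mapsto(\psi(x_2),\dots,\psi(x_d),\psi(x_1)).
\]
Its address forms one further block, with pair $((M,\dots,M),0)$. The IFS is still strongly separated. One of its linear parts is diagonal with distinct eigenvalues, so every invariant subspace is spanned by coordinate axes. The new map permutes the axes transitively, so the sponge is irreducible.

\emph{Hausdorff dimension.} A sequence $(v_b)$ in $\V$, with value $\delta$, gives a sequence of blocks $\GG=(\Gamma_{v_b})$ with $E(\GG)\subset F$. By \eqref{round}, the value of $\GG$ is at least $\delta-d\log K/(M\chi_-)$. Lemma \ref{mass} now gives $\hd F\geq H(\V)-\eps$ for large $M$.

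\emph{Dynamical dimension.} In case (b), a cyclic shift of the entries maps $\Gamma_v$ onto $\Gamma_{\theta v}$ and fixes the extra block. So in all cases, by \eqref{address}, each $\omega\in\I^\N$ determines a sequence of our blocks $\GG(\omega)$ with $\Pi(\omega)\in E(\GG(\omega))$. Its $b$th term depends only on $\omega_b$ and $\sigma_{\omega_1\cdots\omega_{b-1}}$. It is $1$-tight, since the blocks are product sets.

Let $\mu$ be $T$-invariant. The map $(\omega,\sigma)\mapsto(T\omega,\sigma_{\omega_1}\circ\sigma)$ preserves the product of $\mu$ with the uniform measure on $\mathcal G$. By Birkhoff's theorem, for $\mu$-almost every $\omega$ each block has a limiting frequency in $\GG(\omega)$. For such $\omega$, \eqref{stationary} and \eqref{round} give $\delta\leq D(\V)$, because the extra block only increases the denominators in $\Delta$. By Lemma \ref{cover},
\[
\hd\Pi_*\mu\leq D(\V)+\frac{\log(\#\V+1)}{M\min\{1,\chi_-\}},
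\]
which is at most $D(\V)+\eps$ for large $M$.
\end{proof}

\subsection{Ordering a model}

Theorem \ref{ordered} follows by combining Propositions \ref{reduce} and \ref{realise}(a) with the next lemma.

\begin{lma}
For every model $\V$ and $\eps>0$ there is a model $\V^*$ with $D(\V^*)=D(\V)$ and $H(\V^*)\geq H(\V)-\eps$, in which every pair satisfies $\chi_1<\cdots<\chi_d$.
\end{lma}

\begin{proof}
Take a sequence in $\V$ with $\delta>H(\V)-\eps/2$, and let $P=(X,Z)$ be its path. We first replace $P$ by a function which is invariant under a dilation. Put $B=\chi_+/\chi_-$ and fix a small $\eta>0$. The functions $s\mapsto P(ns)/n$ vanish at $0$ and are uniformly Lipschitz. Applying the Arzel\`a--Ascoli theorem along powers of two, we find an arbitrarily large integer $n$ and an integer $\rho>B$ such that
\begin{equation}\label{recur}
|P(\rho s)-\rho P(s)|\leq\eta\rho n\qquad\text{for }0\leq s\leq Bn .
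\end{equation}
Let $q=(P(\rho n)-\rho P(n))/(\rho-1)$, so that $|q|\leq2\eta n$. Define $Q=P+q$ on $[n,\rho n]$. Then $Q(\rho n)=\rho Q(n)$, so $Q$ extends to a continuous function on $[0,\infty)$ with $Q(\rho s)=\rho Q(s)$. Its derivative takes values in $\V$. For $s\in[\rho n,B\rho n]$ we have $Q(s)=\rho P(s/\rho)+\rho q$. Together with \eqref{recur}, this shows that
\begin{equation}\label{close}
|Q(s)-P(s)|\leq3\eta s\qquad\text{for }n\leq s\leq B\rho n .
\end{equation}

Define $Y_Q$ from $Q$ as $Y$ was defined from $P$. If $t\in[\chi_+n,\chi_+\rho n]$, then all of the times $X_l^{-1}(t)$, for both $P$ and $Q$, lie in $[n,B\rho n]$. So \eqref{close} gives $Y_Q(t)=Y(t)+O(\eta t)$. Taking $\eta$ small and then $n$ large, we obtain
\[
Y_Q(t)\geq(H(\V)-\eps)t
\]
on this interval. Since $Y_Q(\rho t)=\rho Y_Q(t)$, the same holds for all $t>0$.

Obtain $\V^*$ from $\V$, and $Q^*$ from $Q$, by multiplying the $l$th entries of both vectors by $\rho^l$. This does not change $\Delta$, so $D(\V^*)=D(\V)$. The entries of each $\chi$ become strictly increasing because $\rho>B$. The dilation invariance of $Q$ shows that each of the $d$ terms of $Y_Q$ is unchanged, so $Y_{Q^*}=Y_Q$. Finally, $\rho$ is an integer, so $Q^*$ is linear on $[b-1,b]$ for every integer $b>n$. It therefore differs by a bounded amount from the path of a sequence in $\V^*$, and $H(\V^*)\geq H(\V)-\eps$.
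\end{proof}

\section{Example of a large dimension gap} \label{example}

In this section we prove Theorem \ref{lower} by constructing a suitable model.

\subsection{Set-up}

Fix $1\leq m\leq d$ and integers $a\geq2$ and $\Lambda>2d^2a$. For distinct $c,l\in[d]$, let $r(c,l)\in\{1,\dots,d-1\}$ be the residue of $l-c$ modulo $d$. For $0\leq j<da$ put
\[
q_j=\min\Big\{1,\frac{j}{ma}\Big\}.
\]
The model $\V$ has one pair $v(c,j)=(\chi,y)$ for each $c\in[d]$ and $0\leq j<da$, given by
\[
\chi_l=\begin{cases}\Lambda^{da-j}& l=c,\\ \Lambda^{a\,r(c,l)}& l\neq c,\end{cases}
\qquad\qquad
y_l=\begin{cases}q_j\Lambda^{da-j}& l=c,\\ 0& l\neq c.\end{cases}
\]
Note that $\theta\V=\V$, and that the entries of $\chi$ are distinct when $j=0$.

Geometrically, $v(c,j)$ is a row of cuboids along the axis $c$, which has dimension $q_j$ in that direction and does not branch in any other. The larger $q_j$ is, the weaker the contraction along $c$ compared with the other axes. In a stationary mixture, a row with large $j$ must therefore be used very often if it is to dominate its own axis, and it then swamps the rows on the other axes. This forces the indices $j$ of the dominant rows to share a fixed budget. A non-stationary sequence is not subject to the budget, since the $d$ coordinates reach a given scale at different times and can be served one after another.

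\subsection{Stationary mixtures}

\begin{lma}\label{exD}
$D(\V)\leq d/m+d^2a\Lambda^{-1/(2d)}$.
\end{lma}

\begin{proof}
Let $(\chi,y)=\sum w(c,j)v(c,j)$ be a convex combination. Then
\[
\Delta(\chi,y)=\sum_{l,j}q_j\,\frac{w(l,j)\Lambda^{da-j}}{\chi_l}.
\]
Call $(l,j)$ \emph{heavy} if $w(l,j)\Lambda^{da-j}\geq\Lambda^{-1/(2d)}\chi_l$. The terms which are not heavy contribute at most $d^2a\Lambda^{-1/(2d)}$ in total.

Let $l_1<\cdots<l_k$ be the axes which have a heavy term, and let $j_i$ be the largest $j$ for which $(l_i,j)$ is heavy. For each $l$ the fractions in the sum add up to at most $1$, and $q_j$ is non-decreasing. So the heavy terms contribute at most $\sum_iq_{j_i}$. If $k\leq1$, this is at most $1\leq d/m$.

Suppose that $k\geq2$. Put $w_i=w(l_i,j_i)>0$ and $l_0=l_k$. For $1\leq i\leq k$ we have
\[
w_i\Lambda^{da-j_i}\geq\Lambda^{-1/(2d)}\chi_{l_i}\qquad\text{and}\qquad\chi_{l_{i-1}}\geq w_i\Lambda^{a\,r(l_i,l_{i-1})}.
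\]
Now $r(l_i,l_{i-1})=d-(l_i-l_{i-1})$ for $i\geq2$, and $r(l_1,l_0)=l_k-l_1$, so these residues sum to $(k-1)d$. Multiplying all of the inequalities together and cancelling gives
\[
kda-\sum_ij_i\geq(k-1)da-\frac12 .
\]
Hence $\sum_ij_i\leq da$, and $\sum_iq_{j_i}\leq da/(ma)=d/m$.
\end{proof}

\subsection{A non-stationary sequence}

\begin{lma}\label{exH}
$\displaystyle H(\V)\geq\Big(1-\frac{2d^2a}{\Lambda}\Big)\Big(d-\frac{m+1}{2}-\frac da\Big)$.
\end{lma}

\begin{proof}
We build a sequence in stages $p=1,2,\dots$. Let $c\in[d]$ be congruent to $p$ modulo $d$. Stage $p$ consists of $\Lambda^{pa}$ copies of $v(c,da-1)$, followed by $\Lambda^{pa}$ copies of $v(c,da-2)$, and so on down to $v(c,0)$.

Fix an axis $l$ and a stage $p\equiv l\pmod d$. For $1\leq r\leq d-1$, stage $p-r$ (if it exists) increases $X_l$ by
\[
da\,\Lambda^{(p-r)a}\Lambda^{ar}=da\,\Lambda^{pa}.
\]
Stage $p-d$ increases it by $\sum_j\Lambda^{pa-j}\leq da\,\Lambda^{pa}$. The same bounds apply to each earlier group of $d$ stages, with an extra factor $\Lambda^{-da}\leq1/2$ each time. Therefore
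\begin{equation}\label{start}
X_l\leq2d^2a\,\Lambda^{pa}\quad\text{at the start of stage }p.
\end{equation}

Let $t$ be large and let $h$ be the integer with $\Lambda^{h-1}<t\leq\Lambda^h$. Let $j_l\in\{0,\dots,da-1\}$ be the residue of $la-h$ modulo $da$. Then $h=pa+da-j_l$ for some stage $p\equiv l\pmod d$.

Suppose that $j_l\leq da-2$. Then $t>\Lambda^{pa+1}$, so by \eqref{start} we have $X_l\leq2d^2at/\Lambda$ at the start of stage $p$. The copies of $v(l,j_l)$ in this stage increase $X_l$ by $\Lambda^h\geq t$, so $X_l$ reaches $t$ no later than the end of these copies. From the start of the stage until then, $Z_l'\geq q_{j_l}X_l'$. It follows that
\begin{equation}\label{axis}
Z_l\big(X_l^{-1}(t)\big)\geq q_{j_l}\Big(1-\frac{2d^2a}{\Lambda}\Big)t .
\end{equation}

As $l$ runs over $[d]$, the indices $j_l$ run over $j_*,\,j_*+a,\,\dots,\,j_*+(d-1)a$ for some $0\leq j_*<a$. Discard the largest of them if $j_*=a-1$, and the smallest otherwise. The remaining $d-1$ indices are all at most $da-2$, and the $r$th smallest is at least $ra-1$. Moreover,
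\[
\sum_{r=1}^{d-1}q_{ra-1}\geq\sum_{r=1}^{d-1}\min\Big\{1,\frac rm\Big\}-\frac da=d-\frac{m+1}{2}-\frac da .
\]
Summing \eqref{axis} over the corresponding axes gives the stated lower bound for $Y(t)/t$, for all large $t$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Choose $a$ large and then $\Lambda$ large. Lemmas \ref{exD} and \ref{exH} give
\[
D(\V)\leq\frac dm+\frac\eps2\qquad\text{and}\qquad H(\V)\geq d-\frac{m+1}{2}-\frac\eps2 .
\]
The model satisfies the hypotheses of Proposition \ref{realise}(b). Applying that proposition with $\eps/2$ produces the required sponge. \qed

\end{document}
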